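\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZQ}{\mathbb{Z}Q}
\newcommand{\mesh}{{\ZQ,\,\mathrm{mesh}}}
\newcommand{\sqcof}{{\square,\,\mathrm{cof}}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Src}{\mathsf{Src}}
\newcommand{\Snk}{\mathsf{Snk}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{cons}[theo]{Construction}
\theoremstyle{remark}
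\newtheorem{rema}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\title{Coherent Auslander-Reiten diagrams via contractible choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\'anchez proved that the representations of a finite acyclic quiver $Q$ in a
stable $\infty$-category $\C$ are equivalent to the mesh representations of the
repetitive quiver $\ZQ$. We give a short proof of this theorem.

Since $\C$ is arbitrary, it is enough to compare spaces of objects. For these,
the theorem says that the knitting algorithm has a contractible space of
outcomes, which follows from the universal properties of direct sums and
cofibers. The argument needs no reflection functors and no gluing of
$\infty$-categories along adjunctions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a finite acyclic quiver. By work of Happel \cite{Hap88}, the
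repetitive quiver $\ZQ$ describes a component of the Auslander-Reiten quiver of
the derived category of $Q$ over a field, and its meshes correspond to
Auslander-Reiten triangles. The whole component can therefore be computed from
one copy of $Q$ by the classical \emph{knitting algorithm}, which takes cones to
move right and fibers to move left.

Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS16} showed that, in type $A$, this
picture persists with coefficients in any stable homotopy theory. Reflection
functors for general quivers were obtained in that setting in \cite{GS18}, and
then by Dyckerhoff, Jasso and Walde \cite{DJW21}. More recently, S\'anchez
\cite{San25} defined a \emph{mesh $\infty$-category} for every $Q$ and every
stable $\infty$-category $\C$. Its objects are representations of $\ZQ$
together with a cofiber sequence on each mesh. His main theorem
\cite[Theorem 5.14]{San25} states that restriction is a natural equivalence
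\begin{equation}\label{eq:main}
\C^{\mesh}\xrightarrow{\ \simeq\ }\C^Q .
\end{equation}

The proof in \cite{San25}, which is the only one we know in this generality,
turns each knitting step into an equivalence of $\infty$-categories. It starts
from a gluing lemma for adjunctions, proved with bicartesian fibrations, and
deduces pullback descriptions of the representations of sources and sinks. A
five-step pasting argument then leads to the equivalences that underlie
reflection functors. These are iterated along a sequence of auxiliary quivers,
whose union is identified with $\ZQ$ by the theory of sections. A second
induction gives the symmetric description of $\C^{\mesh}$ on which the
applications rely.

We prove \eqref{eq:main} directly from the symmetric description
(Theorem~\ref{theo:main}), using two observations.
\begin{enumerate}
\item[(a)] \emph{Only objects need to be knitted.} A $K$-shaped diagram of mesh
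representations in $\C$ is a single mesh representation in $\C^K$. So it is
enough to see that \eqref{eq:main} is an equivalence on spaces of objects, for
all $\C$. The gluing results are then replaced by the definition of a coproduct
(Lemma~\ref{lemm:mesh}).
\item[(b)] \emph{Each mesh is one contractible choice.} Every vertex or arrow
outside $Q$ belongs to the half farther from $Q$ of exactly one mesh. Hence one
recursion solves any lifting problem, with no intermediate $\infty$-categories.
\end{enumerate}
The definition of $\C^{\mesh}$ and the theorem are due to S\'anchez, and we
visit the meshes in the classical knitting order, as he does.
Lemma~\ref{lemm:mesh} is an object-level form, for a single mesh, of
\cite[Theorems 4.10 and 4.12]{San25}; compare also \cite[Lemma 1.3]{DJW21}.
Observation (a) is a standard use of the Yoneda lemma, familiar from the shifting
of derivators in \cite{GS16}. Our contribution is to show that it makes the
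machinery above unnecessary. No result of these papers is used in the proof.

Section~\ref{sec:prelim} lists the textbook facts that we need.
Section~\ref{sec:mesh} treats one mesh. In Section~\ref{sec:AR} we prove the
theorem and check that our definition of $\C^{\mesh}$ agrees with the inductive
one. In Section~\ref{sec:aut} we recover the equivalences attached to symmetries
of $\ZQ$, among them the reflection functors.

\section{Preliminaries on (stable) \texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:prelim}

\subsection{Spaces of representations}
We work with quasi-categories, in a universe large enough to contain those under
discussion. Limits and fibers are taken in simplicial sets. A \emph{space} is a
Kan complex, and $\C^\simeq$ is the largest space contained in $\C$, its
\emph{core}. Quivers are regarded as simplicial sets of dimension at most one.
Using their path categories instead changes the $\infty$-categories of
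representations only by trivial fibrations \cite[\S1.5.7]{Ker}.

\begin{nota}
For a simplicial set $K$ we write $\C^K=\Fun(K,\C)$ and $\Rep(K)=(\C^K)^\simeq$.
\end{nota}

\begin{fact}\label{fact:cores}
Let $\C$ be an $\infty$-category.
\begin{enumerate}
\item For $K\subset L$, the restriction $\C^L\to\C^K$ is an isofibration and
$\Rep(L)\to\Rep(K)$ is a Kan fibration.
\item A morphism of $\C^K$ is invertible if and only if it is so at each vertex.
Hence $\Rep$ sends colimits to limits, and the fibers of
$\Rep(\Delta^1)\to\Rep(\partial\Delta^1)$ are the mapping spaces of $\C$.
\item Pullbacks of $\infty$-categories along isofibrations are homotopy
pullbacks, and are preserved by taking cores. Limits of towers of isofibrations
are homotopy limits.
\item A functor $\mathcal X\to\mathcal Y$ is an equivalence if and only if
$\Fun(K,\mathcal X)^\simeq\to\Fun(K,\mathcal Y)^\simeq$ is a homotopy
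equivalence for every simplicial set $K$.
\end{enumerate}
\end{fact}
\begin{proof}
See \cite[\S\S4.4.3--4.4.5 and Tags 01H4, 032X]{Ker}, and
\cite[\S\S2.3, 3.6]{Cis19} for homotopy limits.
\end{proof}

We also use three basic properties of spaces \cite[ch.~I, II]{GJ99}. A Kan
fibration with contractible fibers is \emph{trivial}, that is, it has the right
lifting property for all monomorphisms. A map between Kan fibrations over the
same base is a homotopy equivalence if it is one on each fiber. Homotopy
equivalences are preserved by pullback along Kan fibrations.

\subsection{Sums and cofibers}
From now on $\C$ is stable. Let $\square=\Delta^1\times\Delta^1$, and let
$\C^{\sqcof}\subset\C^\square$ be the full subcategory of cofiber sequences, or
equivalently of fiber sequences. Restriction to the upper right corner
$\Lambda^2_1\subset\square$ gives a functor
\[
l^*\colon\C^{\sqcof}\longrightarrow\C^{\Lambda^2_1},\qquad
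\begin{tikzcd}[sep=small]
X\ar[r]\ar[d]&E\ar[d]\\ 0\ar[r]&Y
\end{tikzcd}
\longmapsto\ (X\to E\to Y).
\]
We put $\Cof=(\C^{\sqcof})^\simeq$. Since $\C^{\sqcof}$ is closed under
isomorphisms in $\C^\square$, the functor $l^*$ is an isofibration and
$\Cof\to\Rep(\Lambda^2_1)$ is a Kan fibration.

\begin{fact}\label{fact:stable}
Let $\C$ be a stable $\infty$-category.
\begin{enumerate}
\item Each $\C^K$ is stable, and its finite limits and colimits are detected
pointwise.
\item A finite family $(X_i)$ has a direct sum. This is an object $E$ with a
coproduct cone $u_i\colon X_i\to E$ and a product cone $p_i\colon E\to X_i$ such
that $(p_ju_i)$ is the identity matrix in the homotopy category.
\item The space of cofiber sequences with a given first arrow is contractible.
So is the space of those with a given second arrow.
\end{enumerate}
\end{fact}
\begin{proof}
See \cite[Proposition 1.1.3.1, Lemma 1.1.2.9 and Remark 1.1.1.7]{Lur17} and
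\cite[Corollary 5.1.2.3]{Lur09}. The second half of (3) is dual to the first.
\end{proof}

\section{Exact meshes}\label{sec:mesh}

Let $I$ be a finite set, possibly empty. Let $\Src^I$ be the quiver with arrows
$a_i\colon s\to i$ and $\Snk^I$ the quiver with arrows $b_i\colon i\to t$, for
$i\in I$. Their union along $I$ is the \emph{mesh} $\Theta^I$.

A \emph{mesh sequence} of a representation $X$ of $\Theta^I$ in a stable
$\infty$-category $\D$ is a diagram
\begin{equation}\label{eq:seq}
X_s\xrightarrow{\ f\ }\bigoplus_{i\in I}X_i\xrightarrow{\ g\ }X_t
\qquad\text{with}\qquad p_if\simeq X(a_i),\quad gu_i\simeq X(b_i).
\end{equation}
It is unique up to isomorphism in $\D^{\Lambda^2_1}$. Indeed, it is unique in the
homotopy category, and a homotopy commutative ladder lifts to a morphism of
diagrams because $\Lambda^2_1$ is one-dimensional.

\begin{cons}\label{cons:m}
To get a functor, we apply \eqref{eq:seq} to the evaluation functors. Choose a
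direct sum of these in $\Fun(\C^I,\C)$. Then choose $f$ in
$\Fun(\C^{\Src^I},\C)$ and $g$ in $\Fun(\C^{\Snk^I},\C)$, with the restriction of
this sum as target and as source, respectively. We view them as functors
\[
f\colon\C^{\Src^I}\to\C^{\Delta^1},\qquad g\colon\C^{\Snk^I}\to\C^{\Delta^1}.
\]
Together they define $m=(f,g)\colon\C^{\Theta^I}\to\C^{\Lambda^2_1}$. This is a
mesh sequence of the tautological representation of $\Theta^I$ in
$\Fun(\C^{\Theta^I},\C)$, a property which determines $m$ up to isomorphism.
\end{cons}

\begin{defi}
The \emph{space of exact meshes} is
$\Ex(I)=\Rep(\Theta^I)\times_{\Rep(\Lambda^2_1)}\Cof$, formed using $m$ and
$l^*$.
\end{defi}

\begin{lemm}\label{lemm:mesh}
The restrictions $\Ex(I)\to\Rep(\Src^I)$ and $\Ex(I)\to\Rep(\Snk^I)$ are trivial
Kan fibrations.
\end{lemm}
\begin{proof}
Both are Kan fibrations, because $\Ex(I)\to\Rep(\Theta^I)$ is a base change of
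$\Cof\to\Rep(\Lambda^2_1)$. We show that their fibers are contractible.

Fix $X\in\Rep(\Src^I)$ and put $E=\bigoplus_iX_i$. The fiber over $X$ is
$U\times_VW$, where
\begin{itemize}
\item $U\subset\Rep(\Snk^I)$ is the space of sinks $(X_i\to Y)_i$, with the $X_i$
fixed and $Y$ variable;
\item $V\subset\Rep(\Delta^1)$ is the space of morphisms $E\to Y$, with $E$ fixed
and $Y$ variable;
\item $W\subset\Cof$ is the space of cofiber sequences with first arrow $f(X)$.
\end{itemize}
Here $U\to V$ is given by $g$. The map $W\to V$ takes the second arrow, and it is
a Kan fibration since it is a base change of $\Cof\to\Rep(\Lambda^2_1)$.

Recording $Y$ makes $U$ and $V$ into Kan fibrations over $\C^\simeq$. On the
fibers over $Y$, the map $g$ is
\[
\prod_i\map(X_i,Y)\longrightarrow\map(E,Y).
\]
By \eqref{eq:seq}, its composite with $(u_i^*)_i$ is homotopic to the identity,
and $(u_i^*)_i$ is a homotopy equivalence because $E$ is a coproduct. So $U\to V$
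is a homotopy equivalence. Therefore $U\times_VW\simeq W$, which is contractible
by Fact~\ref{fact:stable}(3).

For the second restriction, reverse the arrows. One now uses that $E$ is a
product, and the second half of Fact~\ref{fact:stable}(3).
\end{proof}

\section{Coherent Auslander-Reiten diagrams}\label{sec:AR}

\subsection{The repetitive quiver}
Let $Q$ be a finite acyclic quiver, which we may assume nonempty. The quiver
$\ZQ$ has vertices $(n,v)\in\mathbb Z\times Q_0$. For each $n\in\mathbb Z$ and
each arrow $\alpha\colon v\to w$ of $Q$ it has the arrows
\[
(n,\alpha)\colon(n,v)\to(n,w),\qquad(n,\alpha^*)\colon(n,w)\to(n+1,v).
\]
The translation is $\tau(n,v)=(n-1,v)$, and $Q$ is identified with
$\{0\}\times Q$. The rules $(n,\alpha)^+=(n,\alpha^*)$ and
$(n,\alpha^*)^+=(n+1,\alpha)$ define a bijection from the set $I(x)$ of arrows
starting at a vertex $x$ to the set of arrows ending at $\tau^{-1}x$. The
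\emph{mesh at $x$} is the map
\[
\Theta^{I(x)}\longrightarrow\ZQ,\qquad
s\mapsto x,\quad t\mapsto\tau^{-1}x,\quad a_i\mapsto i,\quad b_i\mapsto i^+.
\]
If $Q$ has multiple arrows, it may identify some middle vertices.

\begin{nota}\label{nota:order}
List the vertices of $Q$ as $v_0,\dots,v_{k-1}$ so that every arrow increases the
index, and label $(n,v_j)$ by the integer $nk+j$. For an interval
$J\subset\mathbb Z$, let $\Gamma_J$ be the full subquiver on $J$. Then
$Q=\Gamma_{[0,k-1]}$, $\tau^{-1}x=x+k$, and
\begin{equation}\label{eq:order}
x<y<x+k\qquad\text{for every arrow $x\to y$ of $\ZQ$.}
\end{equation}
\end{nota}

\subsection{The mesh \texorpdfstring{$\infty$}{infinity}-category}
Let $m_x\colon\C^{\ZQ}\to\C^{\Lambda^2_1}$ be restriction to the mesh at $x$
followed by the functor $m$ of Construction~\ref{cons:m}.

\begin{defi}[S\'anchez]\label{defi:mesh}
The \emph{mesh $\infty$-category} is the pullback
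\begin{equation}\label{eq:def}
\begin{tikzcd}
\C^{\mesh}\ar[r]\ar[d]&\prod_x\C^{\sqcof}\ar[d,"\prod l^*"]\\
\C^{\ZQ}\ar[r,"(m_x)_x"']&\prod_x\C^{\Lambda^2_1}.
\end{tikzcd}
\end{equation}
It is a homotopy pullback, so up to equivalence over $\C^{\ZQ}$ it does not
depend on the choices made in Construction~\ref{cons:m}.
\end{defi}

\begin{theo}[S\'anchez]\label{theo:main}
For every finite acyclic quiver $Q$ and every stable $\infty$-category $\C$, the
restriction functor $\rho\colon\C^{\mesh}\to\C^Q$ is an equivalence. It is
natural with respect to exact functors.
\end{theo}
\begin{proof}
\emph{Step 1: reduction to objects.}
Let $K$ be a simplicial set. Sums and cofiber sequences in $\C^K$ are detected
pointwise. So $\Fun(K,-)$ turns the choices of Construction~\ref{cons:m} for $\C$
into such choices for $\C^K$, and turns the square \eqref{eq:def} for $\C$ into
the square for $\C^K$. Thus $\Fun(K,\rho)$ is the functor $\rho$ of the stable
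$\infty$-category $\C^K$. By Fact~\ref{fact:cores}(4), it suffices to prove that
\[
\rho^\simeq\colon(\C^{\mesh})^\simeq\longrightarrow\Rep(Q)
\]
is a trivial Kan fibration, for every $\C$ and all choices.

\emph{Step 2: knitting.}
By Fact~\ref{fact:cores}(3), a map $B\to(\C^{\mesh})^\simeq$ consists of a map
$X\colon B\to\Rep(\ZQ)$ and, for each $x$, a lift $c_x\colon B\to\Ex(I(x))$ of
the restriction of $X$ to the mesh at $x$. Let $A\subset B$ be simplicial sets.
Suppose that all these data are given on $A$, and that $X|_Q$ is given compatibly
on $B$. We extend the rest to $B$.

Take $x=0,1,2,\dots$ in turn, and assume that $X$ has been defined on
$\Gamma_{[0,x+k-1]}$. By \eqref{eq:order}, this quiver contains the source half
of the mesh at $x$. By Lemma~\ref{lemm:mesh} there is a lift
\[
\begin{tikzcd}
A\ar[r]\ar[d,hook]&\Ex(I(x))\ar[d]\\
B\ar[r,"X"']\ar[ur,dashed,"c_x"]&\Rep(\Src^{I(x)}).
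\end{tikzcd}
\]
The remaining vertex $t$ and arrows $b_i$ of the mesh map bijectively to the
vertex $x+k$ and the arrows ending there. By \eqref{eq:order}, these are exactly
the vertex and arrows of $\Gamma_{[0,x+k]}$ on which $X$ is not yet defined. So
$c_x$ extends $X$ to $\Gamma_{[0,x+k]}$, compatibly with the data on $A$. In the
end $X$ is defined on $\Gamma_{[0,\infty)}$.

Now take $x=-1,-2,\dots$ in turn. By \eqref{eq:order}, the sink half of the mesh
at $x$ lies in $\Gamma_{[x+1,\infty)}$, where $X$ is already defined, so
Lemma~\ref{lemm:mesh} again provides $c_x$. The remaining vertex $s$ and arrows
$a_i$ map bijectively to $x$ and the arrows starting there. So $c_x$ extends $X$
to $\Gamma_{[x,\infty)}$. This defines $X$ on all of $\ZQ$ together with every
$c_x$, and solves the lifting problem.

\emph{Step 3: naturality.}
Let $F\colon\C\to\D$ be exact. As $F$ preserves direct sums, $F_*m$ and $mF_*$
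are mesh sequences of the same representation of $\Theta^I$ in
$\Fun(\C^{\Theta^I},\D)$, so they are isomorphic. Moreover $F_*$ preserves
cofiber sequences and commutes with $l^*$. Hence $F$ induces a functor
$\C^{\mesh}\to\D^{\mesh}$ of homotopy pullbacks lying over
$F_*\colon\C^{\ZQ}\to\D^{\ZQ}$, and therefore over $F_*\colon\C^Q\to\D^Q$. Since
$\rho$ is an equivalence, this determines the induced functor up to isomorphism,
so its formation respects identities and composition. This is naturality in the
sense of \cite[Definition 3.14]{San25}.
\end{proof}

\begin{rema}[The inductive definition]\label{rema:compare}
In \cite[Definition 5.12]{San25} the mesh $\infty$-category is introduced as the
homotopy limit of a tower, and \eqref{eq:def} is derived afterwards. We check
directly that the two agree.

In Notation~\ref{nota:order}, the tower starts from $\mathcal M_Q=\C^Q$. The
interval $[0,k-1]$ is enlarged one vertex at a time, alternating $k$ steps to the
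right with $k$ steps to the left. Each step $\Gamma\subset\Gamma'$ completes one
mesh, say at $x$, and one sets
\[
\mathcal M_{\Gamma'}=\mathcal M_\Gamma\times_{\C^\Gamma}
\bigl(\C^{\Gamma'}\times_{\C^{\Lambda^2_1}}\C^{\sqcof}\bigr).
\]
The functor $\C^{\Gamma'}\to\C^{\Lambda^2_1}$ used there is a mesh sequence of
the tautological representation, so we may take it to be $m_x$. A simplex of
$\mathcal M_\Gamma$ is then a simplex of $\C^\Gamma$ with a lift through $l^*$
for each mesh in $\Gamma$. Thus the limit of the tower is the pullback
\eqref{eq:def}, and its projection to $\mathcal M_Q$ is $\rho$. The transition
maps are isofibrations, so this limit is the homotopy limit.
\end{rema}

\section{Symmetries of the repetitive quiver}\label{sec:aut}

Write $r_Q\colon\C^{\ZQ}\to\C^Q$ for restriction, and $e_Q\colon\C^Q\to\C^{\ZQ}$
for an inverse of $\rho$ followed by the forgetful functor. A \emph{translation
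isomorphism} $\ZQ\to\ZQ'$ is an isomorphism of quivers that commutes with $\tau$
and with $(-)^+$. We recover \cite[Corollary 5.18]{San25} and the homomorphism
used there to study Picard groups.

\begin{coro}\label{coro:aut}
Let $Q$ and $Q'$ be finite acyclic quivers and $\varphi\colon\ZQ\to\ZQ'$ a
translation isomorphism. Then
\[
\Phi_\varphi=r_Q\,\varphi^*e_{Q'}\colon\C^{Q'}\longrightarrow\C^Q
\]
is an equivalence, natural with respect to exact functors, and
$\Phi_{\psi\varphi}\simeq\Phi_\varphi\Phi_\psi$ for composable $\varphi$ and
$\psi$. In particular, there is a homomorphism from
$\mathrm{Aut}_{\mathsf{tr}}(\ZQ)^{\mathrm{op}}$ to the group of isomorphism
classes of autoequivalences of $\C^Q$.
\end{coro}
\begin{proof}
The isomorphism $\varphi$ carries the mesh at $x$ to the mesh at $\varphi(x)$, so
$m_x\varphi^*\simeq m_{\varphi(x)}$ by uniqueness of mesh sequences. Hence
$\varphi^*$ lifts to an equivalence of the homotopy pullbacks \eqref{eq:def}. By
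Theorem~\ref{theo:main}, $\Phi_\varphi$ is an equivalence and
$e_Q\Phi_\varphi\simeq\varphi^*e_{Q'}$. For $\psi\colon\ZQ'\to\ZQ''$ this gives
\[
\Phi_\varphi\Phi_\psi=r_Q\varphi^*e_{Q'}\Phi_\psi
\simeq r_Q\varphi^*\psi^*e_{Q''}=\Phi_{\psi\varphi}.
\]
Finally, each of the three factors of $\Phi_\varphi$ commutes with exact
functors.
\end{proof}

\begin{example}
Let $v$ be a source of $Q$, and let $\sigma_vQ$ be obtained by reversing the
arrows at $v$. There is a translation isomorphism
$\varphi\colon\mathbb Z(\sigma_vQ)\to\ZQ$ with $\varphi(n,v)=(n+1,v)$ and
$\varphi(n,w)=(n,w)$ for $w\neq v$. The equivalence
$\Phi_\varphi\colon\C^Q\to\C^{\sigma_vQ}$ replaces $X_v$ by the cofiber of
$X_v\to\bigoplus_{v\to w}X_w$ and keeps the other values. Thus reflection
functors for acyclic quivers \cite{GS18,DJW21} follow from the theorem.
\end{example}

We do not revisit the further applications in \cite[\S\S6, 7]{San25}, namely the
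refinement of this homomorphism to a coherent action and the results on Picard
groups.

\end{document}
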